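\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Reduce}{\mathrm{Reduce}}
\newcommand{\indeg}{\mathrm{indeg}}
\newcommand{\outdeg}{\mathrm{outdeg}}
\newcommand{\eu}{\mathrm{e}}

\title{From Edge to Node Depth-Robustness\\ with a Path and Three Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed acyclic graph (DAG) is $(e,d)$-depth-robust if a path of length $d$ survives the deletion of any $e$ nodes, and $(e,d)$-edge-depth-robust if one survives the deletion of any $e$ edges. Blocki and Cinkoske proved that every $(e,d)$-edge-depth-robust DAG with $m$ edges can be turned into an $(e/2,d)$-depth-robust DAG with $O(m)$ nodes and constant indegree. We give a short proof from first principles. Each node is replaced by a directed path whose four quarters are joined by three random matchings. One union bound and one sorting argument complete the analysis. The proof needs no ST-robust graphs, superconcentrators, expanders or recursion. The resulting graph has at most $128m$ nodes, and its indegree and outdegree are at most $2$.
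\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a DAG and let $d\ge1$. We call $G$ \emph{$(e,d)$-depth-robust} if $G-S$ has a directed path of length $d$ whenever $S\subseteq V$ and $|S|\le e$. We call it \emph{$(e,d)$-edge-depth-robust} if the same holds for sets $S\subseteq E$. The length of a path is its number of edges. Cryptographic applications such as memory-hard functions~\cite{ABP17} ask for the node version with small indegree, while the edge version is usually easier to obtain~\cite{Sch83}.

Blocki and Cinkoske~\cite{BC21} showed how to pass from edges to nodes with only a constant-factor loss. They replace each node of $G$ by a \emph{maximally ST-robust} graph. This is a DAG with $n$ inputs and $n$ outputs in which, after any $k\le n$ nodes are deleted, there are $n-k$ inputs and $n-k$ outputs such that each of these inputs reaches each of these outputs. Most of their proof goes into building such graphs with $O(n)$ nodes. They take three copies of Schnitger's depth-robust graph~\cite{Sch83}, pack long paths into each, connect the copies at random, and attach two superconcentrators~\cite{Pip77}. Several copies of the result are then run in parallel.

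More recently, Blocki and Smearsoll~\cite{BS26} gave an explicit and much more efficient transformation. Our understanding is that it replaces each node by a superconcentrator, although we could not consult their full text. A proof along those lines still rests on the existence of linear-size superconcentrators. The standard proof of that theorem first constructs bipartite expanders, by a union bound~\cite{Pip77} or by spectral methods~\cite{GG81}. It then applies Hall's theorem and a recursion through $\Theta(\log n)$ scales.

\subsection{Contributions}

We prove the theorem of Blocki and Cinkoske without invoking any earlier result. The proof has two steps, which meet in the following definition. Throughout, the inputs and the outputs of a DAG are two disjoint designated sets of nodes. They need not be sources and sinks.

\begin{definition}[Linking]\label{def:link}
Let $c$ be a positive integer. A DAG $M$ with $n$ inputs and $n$ outputs is \emph{$c$-linking} if for every set $D$ of nodes, every set $A$ of inputs and every set $B$ of outputs with $|A|,|B|>c|D|$, the graph $M-D$ contains a path from some node of $A$ to some node of $B$.
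\end{definition}

Section~\ref{sec:reduce} shows that replacing nodes by $c$-linking graphs turns $(e,d)$-edge-depth-robustness into $(e/(2c),d)$-depth-robustness. Any constant $c$ will do, since disjoint copies recover the lost factor. The case $c=1$ covers both maximally ST-robust graphs and superconcentrators. In view of~\cite{BS26}, we claim no priority for this step.

Our main contribution is in Section~\ref{sec:link}: \emph{a path with three random matchings is $16$-linking}. Deleting $k$ nodes cuts a path into $k+1$ pieces, and whatever remains reachable is a suffix of each piece. There are therefore very few candidates for the reachable set, and a single union bound excludes all of them. This calculation is about as long as the one that produces an expander, and it yields the finished gadget. Like that of~\cite{BC21}, and unlike that of~\cite{BS26}, our construction is randomized.

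Several ideas come from earlier work. The replacement scheme and the use of parallel copies are from~\cite{BC21}. Joining layers by random edges appears in~\cite{Sch83,BC21}, where the layers are depth-robust graphs. Labeling nodes by depth goes back at least to Valiant~\cite{Val77}. Replacing a node by a bare path is the indegree reduction of Alwen, Blocki and Pietrzak~\cite{ABP17}. Finally, alternating paths with random permutations is a graph analogue of repeat-accumulate-accumulate codes~\cite{DJM98,PS03,KZKC08}, whose distance analysis also counts words with few runs.

\section{Edge to Node Depth-Robustness}\label{sec:reduce}

We first derive the reduction from the following theorem, whose proof is in Section~\ref{sec:link}.

\begin{theorem}[Key Building Block]\label{thm:block}
For every $n\ge1$ there is a $16$-linking DAG $P_n$ with $n$ inputs, $n$ outputs and $4n$ nodes. All its indegrees and outdegrees are at most $2$. Inputs have indegree at most $1$, and outputs have outdegree at most $1$.
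\end{theorem}

\subsection{Reduction Definition}

\begin{construction}[$\Reduce(G,\mathbb M)$, from~\cite{BC21}]\label{con:reduce}
Let $\mathbb M=\{M_n\}_{n\ge1}$, where $M_n$ is a DAG with $n$ inputs and $n$ outputs. Discard the isolated nodes of $G$. Replace every other node $v$ by its own copy $M^v$ of $M_{\delta(v)}$, where $\delta(v)=\max\{\indeg(v),\outdeg(v)\}$. We call $M^v$ a \emph{metanode}. For each edge $(u,v)$ of $G$, add an \emph{external edge} from an output of $M^u$ to an input of $M^v$, so that no two external edges share an endpoint.
\end{construction}

The result is a DAG with $\sum_v|V(M_{\delta(v)})|$ nodes. The external edges add at most $1$ to the indegree of an input or the outdegree of an output, and they change no other degree.

\subsection{Proof of Main Theorem}

\begin{theorem}\label{thm:main}
If $G$ is $(e,d)$-edge-depth-robust and every graph in $\mathbb M$ is $c$-linking, then $G'=\Reduce(G,\mathbb M)$ is $(e/(2c),d)$-depth-robust.
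\end{theorem}

\begin{proof}
Let $S$ be a set of at most $e/(2c)$ nodes of $G'$, of which $k_v$ lie in $M^v$. For an output $y$, let $h(y)$ be the largest number of nodes on a path of $G'-S$ ending at $y$, with $h(y)=0$ if $y\in S$. For an input $x$, let $h(x)=h(y)$ if there is an external edge $(y,x)$, and let $h(x)=0$ otherwise.

In each $M^v$, \emph{mark} the $ck_v$ inputs with the largest values of $h$ and the $ck_v$ outputs with the smallest values. Break ties arbitrarily, and mark all inputs and outputs if there are too few. We claim that
\begin{equation}\label{eq:step}
h(y)>h(x)\quad\text{for every unmarked input $x$ and unmarked output $y$ of $M^v$.}
\end{equation}
Let $A$ consist of $x$ and the marked inputs of $M^v$, and let $B$ consist of $y$ and the marked outputs. Both sets have $ck_v+1$ elements, so $M^v-S$ has a path from some $x'\in A$ to some $y'\in B$. If $h(x')>0$, prepend a path of $G'-S$ with $h(x')$ nodes that ends at the external parent of $x'$. In either case $h(y')>h(x')$. Thus $h(y)\ge h(y')>h(x')\ge h(x)$, proving~\eqref{eq:step}.

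Delete from $G$ each edge whose external edge has a marked endpoint. This removes at most $\sum_v 2ck_v\le e$ edges, so a path $v_0,\dots,v_d$ survives. Its external edges $(y_0,x_1),\dots,(y_{d-1},x_d)$ have unmarked endpoints. Every metanode has as many unmarked inputs as unmarked outputs, so we can also pick an unmarked input $x_0$ of $M^{v_0}$ and an unmarked output $y_d$ of $M^{v_d}$. By~\eqref{eq:step},
\[
0\le h(x_0)<h(y_0)=h(x_1)<h(y_1)=\dots=h(x_d)<h(y_d).
\]
Hence $G'-S$ has a path with at least $d+1$ nodes.
\end{proof}

We obtain the main result of~\cite{BC21}, with explicit constants.

\begin{corollary}[of Theorem~\ref{thm:main}]\label{cor:main}
Every $(e,d)$-edge-depth-robust DAG $G$ with $m$ edges can be transformed into an $(e/2,d)$-depth-robust DAG with at most $128m$ nodes, and with indegree and outdegree at most $2$. The transformation does not depend on $e$ or $d$.
\end{corollary}

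\begin{proof}
The graph $\Reduce(G,\{P_n\})$ is $(e/32,d)$-depth-robust. It has $4\sum_v\delta(v)\le8m$ nodes, and its indegree and outdegree are at most $2$. Take $16$ disjoint copies. If at most $e/2$ nodes are deleted, some copy loses at most $e/32$.
\end{proof}

The formulation for an arbitrary ST-robust family~\cite[Theorem~5]{BC21} is also a special case.

\begin{corollary}[of Theorem~\ref{thm:main}]
If $G$ is $(e,d)$-edge-depth-robust and every graph in $\mathbb M$ is maximally ST-robust, then $\Reduce(G,\mathbb M)$ is $(e/2,d)$-depth-robust. It has $\sum_v|V(M_{\delta(v)})|$ nodes and, when inputs are sources, maximum indegree $\max_v\indeg(M_{\delta(v)})$.
\end{corollary}

\begin{proof}
After $k<n$ deletions from $M_n$, some $n-k$ inputs all reach the same $n-k$ outputs. Any $k+1$ inputs include one of the former, and any $k+1$ outputs include one of the latter. So $M_n$ is $1$-linking. The size and degrees were noted after Construction~\ref{con:reduce}.
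\end{proof}

\section{Linking Graphs}\label{sec:link}

It remains to prove Theorem~\ref{thm:block}.

\subsection{Technical Ingredients}

Write $\eu$ for Euler's number. We use the bound $\binom ab\le(\eu a/b)^b$ and two other elementary facts.
\begin{enumerate}
\item[(F1)] A uniformly random bijection between two $n$-element sets maps a given $s$-element set into a given $t$-element set with probability $\binom ts/\binom ns\le(t/n)^s$.
\item[(F2)] For $z\ge0$ and $r>0$ we have $z^r\eu^{-z}\le(r/\eu)^r$, since the left side is largest at $z=r$.
\end{enumerate}

\subsection{Linear Size Linking Graphs}

\begin{construction}[$P_n$]\label{con:path}
Start with the directed path $1\to2\to\dots\to4n$, called the \emph{spine}. Split it into consecutive blocks $Q_1,Q_2,Q_3,Q_4$ of $n$ nodes each. For $j=1,2,3$, independently choose a uniformly random bijection $\pi_j\colon Q_j\to Q_{j+1}$, and add the edge $(u,\pi_j(u))$ for each $u\in Q_j$ if it is not already present. The inputs are $Q_1$ and the outputs are $Q_4$.
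\end{construction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \i in {1,...,12} {\node[circle,fill,inner sep=1.6pt] (v\i) at (\i,0) {};}
\foreach \i [count=\j from 2] in {1,...,11} {\draw[->,thick] (v\i) -- (v\j);}
\foreach \i/\j in {1/5,2/4,3/6,7/12,8/10,9/11} {\draw[->] (v\i) to[bend left=35] (v\j);}
\foreach \i/\j in {4/8,5/7,6/9} {\draw[->] (v\i) to[bend right=35] (v\j);}
\foreach \x in {3.5,6.5,9.5} {\draw[dotted] (\x,-1.3) -- (\x,1);}
\foreach \j in {1,...,4} {\node at (3*\j-1,-1.1) {$Q_{\j}$};}
\end{tikzpicture}
\caption{One outcome of Construction~\ref{con:path} for $n=3$.}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
The size and degree bounds always hold. We show that $P_n$ is $16$-linking with positive probability.

For $1\le k<n/16$, call a partition $(X,D,Y)$ of the nodes a \emph{$k$-pattern} if
\begin{enumerate}
\item[(a)] $|D|=k$, and no spine edge goes from $X$ to $Y$;
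\item[(b)] each of $X\cap Q_1$, $X\cap Q_2$, $Y\cap Q_3$ and $Y\cap Q_4$ has at least $15k$ nodes.
\end{enumerate}
These conditions do not involve the matchings. A pattern is \emph{bad} if no matching edge goes from $X$ to $Y$.

\medskip\noindent\emph{A failure gives a bad pattern.}
Suppose that $D,A,B$ violate Definition~\ref{def:link} with $c=16$, and let $k=|D|$. Then $16k<|A|\le n$. Also $k\ge1$, because the spine connects every input to every output. Let $X$ be the set of nodes reachable from $A\setminus D$ in $P_n-D$, and let $Y$ be the set of nodes outside $X\cup D$. Then $A\setminus D\subseteq X$ and $B\setminus D\subseteq Y$, and no edge goes from $X$ to $Y$. More than $16k$ disjoint matching edges leave $A$. At most $k$ of them touch $D$, and the others have both ends in $X$. Likewise, all but at most $k$ of the matching edges entering $B$ have both ends in $Y$. This gives (b), so $(X,D,Y)$ is a bad $k$-pattern.

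\medskip\noindent\emph{There are few patterns.}
Put $\rho=16k/n<1$. The set $D$ splits the spine into $k+1$ possibly empty pieces. By (a), each piece is a run of nodes of $Y$ followed by a run of nodes of $X$. A $k$-pattern is thus determined by $2k+2$ nonnegative run lengths with sum $4n-k$. The number of $k$-patterns is therefore at most
\begin{equation}\label{eq:count}
\binom{4n+k+1}{2k+1}\le\binom{5n}{3k}\le\Big(\frac{5\eu n}{3k}\Big)^{3k}\le\Big(\frac{73}{\rho}\Big)^{3k}.
\end{equation}

\medskip\noindent\emph{Each pattern is unlikely to be bad.}
Fix a $k$-pattern, and put $r=15k$, $x=|X\cap Q_2|$ and $y=|Y\cap Q_3|$. By (b), $x,y\ge r$. If the pattern is bad, three independent events occur:
\begin{itemize}
\item $\pi_1$ maps $X\cap Q_1$ into $Q_2\setminus Y$, which has at most $x+k\le16x/15$ nodes;
\item $\pi_2$ maps $X\cap Q_2$ into $Q_3\setminus Y$, which has $n-y$ nodes;
\item $\pi_3^{-1}$ maps $Y\cap Q_4$ into $Q_3\setminus X$, which has at most $y+k\le16y/15$ nodes.
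\end{itemize}
Apply (F1) to each event, using only $r$ of the mapped nodes in the first and third. With $z=xy/n$, and then by (F2), the pattern is bad with probability at most
\begin{equation}\label{eq:prob}
\Big(\frac{16x}{15n}\Big)^{r}\Big(1-\frac yn\Big)^{x}\Big(\frac{16y}{15n}\Big)^{r}
\le\Big(\frac{16^2}{15^2n}\Big)^{r}z^r\eu^{-z}
\le\Big(\frac{16\rho}{15\eu}\Big)^{r}
\le(0.4\rho)^{15k}.
\end{equation}

\medskip\noindent\emph{The union bound.}
Since $73\cdot0.4^5<3/4$, the product of~\eqref{eq:count} and~\eqref{eq:prob} is at most $(3\rho^4/4)^{3k}<2^{-k}$. These bounds sum to less than $1$ over $k\ge1$. So for some choice of the matchings no pattern is bad, and $P_n$ is $16$-linking.
\end{proof}

The same estimate shows that a random choice fails with probability at most $\sum_{k\ge1}2^{-k}(16k/n)^{12}=O(n^{-12})$.

\section{Applications of Linking Graphs}

The proof of the main result is now complete. We record two further uses of $P_n$.

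\subsection{Amplifying Depth}

Blocki and Cinkoske also give a version of their reduction that increases depth. This too can be proved without linear-size ST-robust graphs, whose existence we neither use nor reprove. As in~\cite{BC21}, this version needs Schnitger's theorem~\cite{Sch83}: for fixed $\epsilon>0$ and every $\delta\ge1$, there is a $(3\delta,\delta^{1-\epsilon})$-depth-robust DAG $H$ with $O(\delta)$ nodes and constant indegree.

\begin{corollary}
Fix $\epsilon>0$. An $(e,d)$-edge-depth-robust DAG with $n$ nodes, and with indegree and outdegree at most $\delta$, can be transformed into an $(e/2,d\delta^{1-\epsilon})$-depth-robust DAG with $O(n\delta)$ nodes and constant indegree.
\end{corollary}

\begin{proof}
Let $H$ be as above, with $N$ nodes. Add a perfect matching from the outputs of one copy of $P_N$ to $H$, and another from $H$ to the inputs of a second copy. Call this graph $M$, and designate $\delta$ inputs of the first copy and $\delta$ outputs of the second as its inputs and outputs.

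Delete a set $D$ of $k$ nodes from $M$, and let $A$ and $B$ be sets of more than $16k$ inputs and outputs. At most $16k$ outputs of the first copy are unreachable from $A$, and at most $16k$ inputs of the second copy fail to reach $B$. Remove their matched partners from $H$, along with $D$. This removes at most $33k<3\delta$ nodes, so $H$ retains a path of length at least $\delta^{1-\epsilon}$, which extends to a path from $A$ to $B$ in $M-D$.

Now use $M$ for every metanode. In the proof of Theorem~\ref{thm:main}, inequality~\eqref{eq:step} becomes $h(y)>h(x)+\delta^{1-\epsilon}$, and the rest is unchanged. Take $16$ disjoint copies as before.
\end{proof}

\subsection{Superconcentrators Without Recursion}

An \emph{$n$-superconcentrator} is a DAG with $n$ inputs and $n$ outputs in which any $r$ inputs are joined to any $r$ outputs by $r$ node-disjoint paths.

\begin{corollary}[of Theorem~\ref{thm:block}]
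Add to $P_{16n}$ a set of $n$ sources, each with edges to its own $16$ nodes of $Q_1$, and a set of $n$ sinks, each with edges from its own $16$ nodes of $Q_4$. With these sources and sinks as inputs and outputs, the result is an $n$-superconcentrator.
\end{corollary}

\begin{proof}
Take $r$ sources and $r$ sinks. Delete fewer than $r$ nodes, of which $k$ lie in $P_{16n}$. More than $k$ of the chosen sources and more than $k$ of the chosen sinks survive. They have more than $16k$ neighbors in $Q_1$ and in $Q_4$ respectively, so some chosen source still reaches some chosen sink. Menger's theorem gives $r$ node-disjoint paths.
\end{proof}

\end{document}
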